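\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\NN{{\bf N}}
\def\ZZ{{\bf Z}}
\def\QQ{{\bf Q}}
\def\PP{{\bf P}}
\def\D{{\mathcal D}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title{Cohen-Macaulay initial ideals of toric varieties of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, De Negri and Rossi proved that every Cohen-Macaulay initial ideal of the rational normal curve has a Cohen-Macaulay monomial initial ideal. We extend this to all projective toric varieties, normal or not, whose degree exceeds the codimension by at most $2$, and we describe the Cohen-Macaulay region of their Gr\"obner fans. The bound $2$ is optimal, and for smooth toric surfaces it is both necessary and sufficient. As an application we classify the families of lex-segment ideals of $K[x,y]$ with a Cohen-Macaulay multi-Rees algebra.
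\end{abstract}

\maketitle

\section{Introduction}

Let $I_A$ be a homogeneous toric ideal of codimension $c$ and multiplicity $e$ containing no linear form, so that $e\geq c+1$. We address two problems:
\begin{itemize}
\item[(1)] to find the largest $k$ such that, whenever $e\leq c+k$, every Cohen-Macaulay initial ideal $\ini_w(I_A)$ has a Cohen-Macaulay monomial initial ideal;
\item[(2)] to determine, in that range, the weight vectors $w$ for which $\ini_w(I_A)$ is Cohen-Macaulay.
\end{itemize}

Both come from the work of Conca, De Negri and Rossi \cite{CDR} on the rational normal curve of $\PP^d$. They proved that its ideal has the property in (1), and that the vectors in (2) fill $2^{d-1}$ closed maximal cones of the Gr\"obner fan \cite[Theorems 4.11 and 4.13]{CDR}. From this they obtained the homogeneous contracted ideals of $K[x,y]$ with a Cohen-Macaulay associated graded ring.

The earlier results known to us for other toric ideals concern the existence of Cohen-Macaulay monomial initial ideals, a question raised by Sturmfels, see \cite[Question 1.1]{OT}. O'Shea and Thomas \cite{OT}, building on Ho\c sten and Thomas \cite{HT}, produced one for each regular triangulation whose simplicial cones have their Hilbert bases in $A$. Dueck, Ho\c sten and Sturmfels \cite{DHS} treated normal toric ideals of codimension $2$. For rational normal scrolls, the triangulations were listed by Batyrev and Nill \cite{BN} and the Graver bases were described by Petrovi\'c \cite{P}.

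We show that the answer to (1) is $k=2$, and we solve (2). There is no restriction on the dimension or on the field, and normality is not required. So the range includes all rational normal scrolls, the Veronese surface and the toric del Pezzo varieties. In Section \ref{secdec} we decompose the semigroup of $A$ along an arbitrary regular triangulation. Section \ref{secmain} contains the main result, Theorem \ref{main}: if $e\leq c+2$, then $\ini_w(I_A)$ is Cohen-Macaulay if and only if it has a Cohen-Macaulay monomial initial ideal, and such vectors $w$ form an explicit union of full-dimensional closed cones. In particular the question of Sturmfels has a positive answer in this range, on every regular triangulation, see Corollary \ref{count}. The key step, Proposition \ref{key}, follows an idea of \cite{CDR}, where a sum of non-negative defects is shown to vanish. Their tool is the deviation of an ideal of $K[x,y]$; ours is the canonical module. In Section \ref{secrees} we specialize to scrolls and classify the Cohen-Macaulay multi-Rees algebras of lex-segment ideals. In Section \ref{secsharp} we show that the property in (1) fails for a normal toric surface of degree $7$ in $\PP^6$, where $e=c+3$. It also fails for every smooth toric surface, embedded by a complete linear system, with $e\geq c+3$.

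\section{Notation and preliminaries}

Let $K$ be a field and $n\geq2$. Let $A\subset\ZZ^n$ be a finite set that generates the group $\ZZ^n$ and on which some linear form $\deg$ takes the value $1$. Set $M=\NN A$ and $S=K[t_a:a\in A]$, and let $I_A$ be the kernel of the natural map $S\to K[M]$. Thus $c=|A|-n$. An ideal is called Cohen-Macaulay if its quotient ring is. If $I_A$ is Cohen-Macaulay and $e\leq c+2$, then the $h$-polynomial of $S/I_A$ is $1+cz$ or $1+cz+z^2$.

For $w\in\QQ^A$ let $\ini_w(I_A)$ be the ideal of the forms of highest $w$-weight of the elements of $I_A$, and put $R_w=S/\ini_w(I_A)$. For $b\in M$ set
$$f(b)=\min\Big\{w\cdot u: u\in\NN^A,\ \sum u_aa=b\Big\}.$$
The ring $R_w$ is $M$-graded with one-dimensional components. A monomial of multidegree $b$ is non-zero in $R_w$ exactly when its weight is $f(b)$. Recall that an ideal with a Cohen-Macaulay initial ideal is Cohen-Macaulay, and that $\ini_{w'}(\ini_w(I_A))=\ini_{w+\varepsilon w'}(I_A)$ for small $\varepsilon>0$ \cite[Proposition 1.13]{St}.

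Let $\Delta$ be a regular triangulation of $A$, see \cite[Chapter 8]{St}. Its faces are regarded as subsets of $A$. Its maximal faces are called \emph{cells}, and a face with $n-1$ elements that lies in two cells is a \emph{wall}. We write $V$ for the set of vertices, $Q=A\setminus V$, and $M_\Delta=\bigcup_{\sigma\in\Delta}\NN\sigma$. For a face $\sigma$ we put $\hat\sigma=\sum_{v\in\sigma}v$ and $K[\sigma]=K[t_v:v\in\sigma]$. Regular triangulations are shellable, so the Stanley-Reisner ring $K[\Delta]$ is Cohen-Macaulay. The \emph{box points} of a cell $\sigma$ are the points of $\ZZ^n$ whose coordinates in the basis $\sigma$ lie in $[0,1)$. They represent $\ZZ^n/\ZZ\sigma$, and their numbers, summed over all cells, give $e$ \cite[Theorem 4.16]{St}.

For a cell $\sigma$ let $\ell_\sigma$ be the linear form with $\ell_\sigma(v)=w_v$ for $v\in\sigma$, and set $r_\sigma(a)=w_a-\ell_\sigma(a)$. We say that $w$ is \emph{compatible} with $\Delta$ if all the $r_\sigma(a)$ are non-negative. It \emph{induces} $\Delta$ if moreover $r_\sigma(a)>0$ for $a\notin\sigma$. Every $w$ is compatible with some regular triangulation. If $\ini_w(I_A)$ is monomial, then $w$ induces a triangulation $\Delta$ and the radical of $\ini_w(I_A)$ defines $K[\Delta]$ \cite[Theorem 8.3]{St}.

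For $w$ compatible with $\Delta$ and $b\in\ZZ^n$, the value of Gomory's group relaxation \cite{G,HT} at the cell $\sigma$ is
$$g_\sigma(b)=\ell_\sigma(b)+\min\Big\{\sum u_ar_\sigma(a): u\in\NN^{A\setminus\sigma},\ \sum u_aa\equiv b \bmod \ZZ\sigma\Big\}.$$
Equivalently, it is defined as $f(b)$ is, but allowing $u_v$ to be any integer for $v\in\sigma$. Hence $g_\sigma\geq\ell_\sigma$ with equality on $\ZZ\sigma$, and $f\geq g_\sigma$ on $M$. Moreover, for every $b\in\ZZ^n$,
\begin{gather}
g_\sigma(b+m)=g_\sigma(b)+\ell_\sigma(m)\quad\mbox{for } m\in\ZZ\sigma,\label{period}\\
b+k\hat\sigma\in M\quad\mbox{and}\quad f(b+k\hat\sigma)=g_\sigma(b+k\hat\sigma)\quad\mbox{for }k\gg0.\label{far}
\end{gather}

\begin{definition}
A \emph{$\Delta$-decomposition} is a partition of $M$ into finitely many sets $\gamma+\NN\sigma$, where $\sigma$ is a cell. Such a set is called a \emph{piece on $\sigma$} of degree $\deg\gamma$ and is denoted by $(\gamma,\sigma)$.
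\end{definition}

For any $\Delta$-decomposition, $\sum_{(\gamma,\sigma)}z^{\deg\gamma}$ is the $h$-polynomial of $S/I_A$. Furthermore each class modulo $\ZZ\sigma$ contains exactly one piece on $\sigma$. Indeed two such pieces would meet, and for $k\gg0$ the element $b+k\hat\sigma$ of $M$ lies in no piece on another cell.

Finally we need two results of Stanley, see \cite[Section 4]{Sta} and \cite[Section 4.4]{BH}. Let $R$ be a Cohen-Macaulay multigraded quotient of $S$ of dimension $n$, the multigrading refining the standard grading.
\begin{itemize}
\item[(S1)] If $H(x)$ is the multigraded Hilbert series of $R$, then that of its canonical module is the rational function $(-1)^nH(x^{-1})$.
\item[(S2)] If $R$ is a domain with a symmetric $h$-vector, then $R$ is Gorenstein.
\end{itemize}

\section{Decompositions of the semigroup}\label{secdec}

In this section $I_A$ is Cohen-Macaulay, $e\leq c+2$, and $\Delta$ is a regular triangulation. For a map $s$ from $Q$ to the set of cells put
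$$M(s)=M_\Delta\cup\bigcup_{a\in Q}\big(a+\NN s(a)\big).$$
For each $\Delta$ we fix one such map $s_0$ with $a\in\cone(s_0(a))$ for all $a\in Q$.

\begin{lemma}\label{types}
The union defining $M(s_0)$ is disjoint, and one of the following holds.
\begin{itemize}
\item[(I)] $M=M(s_0)$, and each $a\in Q$ lies in the cone of only one cell.
\item[(II)] $e=c+2$, there are $|V|-n+1$ cells, and $M=M(s_0)\sqcup(\beta+\NN\sigma_0)$ for a cell $\sigma_0$ and an element $\beta$ of degree $2$. If $a\in Q$ lies in the cone of a cell $\sigma\neq s_0(a)$, then $\sigma=\sigma_0$.
\end{itemize}
\end{lemma}

\begin{proof}
A lattice point of $\cone(\sigma)$ is uniquely the sum of a box point, its fractional part, and an element of $\NN\sigma$. The fractional part does not depend on the cell. It is $0$ on $M_\Delta$ and $a$ on $a+\NN s_0(a)$, so the union is disjoint.

Let $N$ be the number of cells. List the cells so that each one after the first shares a wall with an earlier one. Each of these brings at most one new vertex, so $N\geq|V|-n+1$. Let $U$ be the set of pairs $(\gamma,\sigma)$, with $\gamma$ a non-zero box point of $\sigma$, that are not of the form $(a,s_0(a))$. Then $e=N+|Q|+|U|$, and so
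$$(N-|V|+n-1)+|U|=e-c-1\leq1 .$$
If $U$ is empty we get (I).

Otherwise $U=\{(\gamma_0,\sigma_0)\}$, $e=c+2$ and $N=|V|-n+1$. Each cell $\sigma$ after the first now brings exactly one new vertex $v$, and adds the set $v+\NN\sigma$ to $M_\Delta$. Hence $M(s_0)$ has Hilbert series $(1+cz)/(1-z)^n$, and $Y=M\setminus M(s_0)$ has Hilbert series $z^2/(1-z)^n$. Clearly $Y\subseteq\gamma_0+\NN\sigma_0$. The intersection of $\gamma_0+\NN\sigma_0$ with $M(s_0)$ is empty if $\gamma_0\notin Q$, and is $\gamma_0+\NN(\sigma_0\cap s_0(\gamma_0))$ if $\gamma_0\in Q$. In both cases $Y+\NN\sigma_0\subseteq Y$. So $Y$ contains $\beta+\NN\sigma_0$, where $\beta$ is its element of degree $2$, and the Hilbert series force equality.
\end{proof}

We say that $\Delta$ is of type I or of type II accordingly. Until Definition \ref{adm} we assume type II.

Start the list in the proof above at $\sigma_0$. A cell $\sigma\neq\sigma_0$ brings a new vertex $v_\sigma$, so $\rho_\sigma=\sigma\setminus\{v_\sigma\}$ is the only wall it shares with earlier cells. Thus the dual graph of $\Delta$ is a tree, which we root at $\sigma_0$. Extend $s_0$ to $A$ by $s_0(v_\sigma)=\sigma$, and $s_0(v)=\sigma_0$ for $v\in\sigma_0$. We obtain the $\Delta$-decomposition
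$$\D_0=\{(0,\sigma_0),(\beta,\sigma_0)\}\cup\{(a,s_0(a)):a\in A\setminus\sigma_0\}.$$

As the dual graph has no cycle, the cone over any face with $n-2$ elements lies in the boundary of $\cone(A)$. By convexity, the hyperplane spanned by a wall $\rho$ then meets $\cone(A)$ exactly in $\cone(\rho)$. So it separates the two parts of the tree that are joined by $\rho$. Let $\lambda_\rho$ be an integral linear form defining this hyperplane, with $\lambda_\rho\leq0$ on $\sigma_0$. Finally set
$$\zeta=\hat\sigma_0-\beta .$$

\begin{lemma}\label{reflect}
For every cell $\sigma\neq\sigma_0$ the map $a\mapsto\hat\sigma-\zeta-a$ permutes the set $\{a\in A:s_0(a)=\sigma\}$.
\end{lemma}

\begin{proof}
Let $H(x)=\sum_{b\in M}x^b$. By (S1) the canonical module of $K[M]$ has Hilbert series
$$(-1)^nH(x^{-1})=\sum_{(\gamma,\sigma)\in\D_0}\frac{x^{\hat\sigma-\gamma}}{\prod_{v\in\sigma}(1-x^v)} .$$
Its term of lowest degree is $x^\zeta$. By (S2) the ring $K[M]$ is Gorenstein, so this series equals $x^\zeta H(x)$. Therefore the pairs $(\hat\sigma-\zeta-\gamma,\sigma)$ form a second $\Delta$-decomposition. In both decompositions all pieces on cells other than $\sigma_0$ have degree $1$. It is enough to show that this condition determines those pieces.

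Take any $\Delta$-decomposition. For a cell $\sigma$, a vertex $v\in\sigma$ and $\rho=\sigma\setminus\{v\}$, let $X(\sigma,\rho)$ be the set of $b\in\ZZ^n$ such that $b+k\hat\rho$ lies in a piece on $\sigma$ for $k\gg0$. If $(\gamma,\sigma)$ is a piece, then
$$X(\sigma,\rho)\cap(\gamma+\ZZ\sigma)=\gamma+\NN v+\ZZ\rho .$$
So $X(\sigma,\rho)$ determines, in each class, the $v$-coordinate of $\gamma$. For $k\gg0$ the point $b+k\hat\rho$ avoids all pieces on cells not containing $\rho$. Hence $X(\sigma,\rho)=M+\ZZ\rho$ if $\rho$ is not a wall, and $X(\sigma,\rho)=(M+\ZZ\rho)\setminus X(\sigma',\rho)$ if $\rho$ is the wall between $\sigma$ and $\sigma'$.

Now argue by induction from the leaves. Let $\sigma\neq\sigma_0$, and suppose the pieces on its children are known. Then in each class we know all the coordinates of $\gamma$ except the $v_\sigma$-coordinate. That one is fixed by $\deg\gamma=1$.
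\end{proof}

\begin{corollary}\label{closest}
Let $\rho=\rho_\sigma$ be a wall and set $p_\rho=\hat\rho-\zeta$. Then $p_\rho\in A$ and $s_0(p_\rho)=\sigma$. In particular $\lambda_\rho(-\zeta)=\lambda_\rho(p_\rho)\geq0$. If $a\neq p_\rho$ and $s_0(a)$ is on the positive side of $\rho$, then $\lambda_\rho(a)>\lambda_\rho(p_\rho)$.
\end{corollary}

\begin{proof}
The point $p_\rho$ is the image of $v_\sigma$ in Lemma \ref{reflect}. For the last assertion let $\sigma'=s_0(a)$, and write $a+\zeta=\hat\sigma'-a'$ with $s_0(a')=\sigma'$. If $a'\in Q$, then $a+\zeta$ is interior to $\cone(\sigma')$. If $a'=v_{\sigma'}$, then $a+\zeta=\hat\rho_{\sigma'}$, and $\rho_{\sigma'}\neq\rho$ because $a\neq p_\rho$. In both cases $\lambda_\rho(a+\zeta)>0$.
\end{proof}

\begin{definition}\label{adm}
In type I the only \emph{admissible map} on $Q$ is $s_0$. In type II let $\tau$ be a cell, and let $\sigma_0,\sigma_1,\dots,\sigma_k=\tau$ be the path from the root to $\tau$. Put $\rho_j=\rho_{\sigma_j}$ and $p_j=p_{\rho_j}$. We call $\tau$ \emph{admissible} if $p_1,\dots,p_k\in Q$. In this case define $s_\tau$ on $Q$ by
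$$s_\tau(p_j)=\sigma_{j-1}\quad(j=1,\dots,k),\qquad s_\tau(a)=s_0(a)\quad\mbox{otherwise}.$$
The \emph{admissible maps} are the maps $s_\tau$. They include $s_{\sigma_0}=s_0$.
\end{definition}

\begin{lemma}\label{shift}
In type II, if $\tau$ is admissible, then the union defining $M(s_\tau)$ is disjoint and $M=M(s_\tau)\sqcup(\hat\tau-\zeta+\NN\tau)$.
\end{lemma}

\begin{proof}
Start from $\D_0$. For $j=1,\dots,k$ replace the two pieces $(\hat\sigma_{j-1}-\zeta,\sigma_{j-1})$ and $(p_j,\sigma_j)$ by $(p_j,\sigma_{j-1})$ and $(\hat\sigma_j-\zeta,\sigma_j)$. Each of the two pairs is a partition of $(p_j+\NN\sigma_{j-1})\cup(p_j+\NN\sigma_j)$.
\end{proof}

A shelling of $\Delta$ splits $M_\Delta$ into pieces $(\hat\nu,\sigma)$, where $\nu$ is the minimal new face of the cell $\sigma$. So, in both types, an admissible map $s$ gives a $\Delta$-decomposition that has the pairs $(a,s(a))$, $a\in Q$, among its pieces. In particular the points $a\in Q$ with $s(a)=\sigma$ lie in distinct non-zero classes modulo $\ZZ\sigma$.

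\section{Cohen-Macaulay initial ideals in degree at most $c+2$}\label{secmain}

We keep the assumptions of Section \ref{secdec} up to Theorem \ref{main}.

\begin{definition}
For an admissible map $s$ let $C(\Delta,s)$ be the set of $w\in\QQ^A$ that are compatible with $\Delta$ and satisfy $w_a=g_{s(a)}(a)$ for all $a\in Q$. With $\sigma=s(a)$, this equation amounts to the linear inequalities
\begin{equation}\label{ineq}
r_\sigma(a)\leq\sum_b u_br_\sigma(b)\quad\mbox{for all }u\in\NN^{A\setminus\sigma}\mbox{ with }\sum_b u_bb\equiv a\bmod\ZZ\sigma .
\end{equation}
It suffices to take $u_b<[\ZZ^n:\ZZ\sigma]$. So $C(\Delta,s)$ is a closed polyhedral cone.
\end{definition}

The classification has three steps. We show that:
\begin{itemize}
\item[(1)] each cone $C(\Delta,s)$ has full dimension;
\item[(2)] its general points give Cohen-Macaulay monomial ideals;
\item[(3)] every $w$ with $R_w$ Cohen-Macaulay lies in one of these cones.
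\end{itemize}

\begin{lemma}\label{interior}
The cone $C(\Delta,s)$ has non-empty interior.
\end{lemma}

\begin{proof}
It is enough to find $w$ and numbers $\chi_\sigma>0$ such that, for every cell $\sigma$ and every $a\in A\setminus\sigma$,
\begin{equation}\label{cheap}
r_\sigma(a)=\chi_\sigma\ \mbox{ if }a\in Q\mbox{ and }s(a)=\sigma,\qquad r_\sigma(a)>\chi_\sigma\ \mbox{ otherwise}.
\end{equation}
Indeed $w$ then induces $\Delta$. Since the points with $s(a)=\sigma$ lie in distinct non-zero classes, all the inequalities (\ref{ineq}) other than $r_\sigma(a)\leq r_\sigma(a)$ are strict.

In type I take a convex function $\phi$ on $\cone(A)$ whose domains of linearity are the cones over the cells. Set $w_a=\phi(a)$ on $V$ and $w_a=\phi(a)+\varepsilon$ on $Q$. For small $\varepsilon>0$, condition (\ref{cheap}) holds with $\chi_\sigma=\varepsilon$.

In type II let $s=s_\tau$, use the notation of Definition \ref{adm}, and put $\delta_j=\lambda_{\rho_j}(p_j)\in\NN$. For small $\varepsilon>0$ and $j=1,\dots,k$ set
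\begin{itemize}
\item $\eta_{\rho_j}=\varepsilon^j$, and $\eta_\rho=1$ for the other walls;
\item $\chi_{\sigma_{j-1}}=(\delta_j+\frac12)\varepsilon^j$, $\chi_{\sigma_k}=\varepsilon^{k+1}$, and $\chi_\sigma=\frac12$ for the other cells;
\item $\xi(p_j)=\frac12\varepsilon^j$, $\xi(a)=\chi_{s(a)}$ for the other $a\in Q$, and $\xi=0$ on $V$.
\end{itemize}
Let $w_a=\xi(a)+\sum_\rho\eta_\rho\max\{\lambda_\rho(a),0\}$. Then
$$r_\sigma(a)=\xi(a)+\sum\eta_\rho|\lambda_\rho(a)|,$$
where the sum runs over the walls whose hyperplane separates $a$ from $\sigma$. This gives the equalities in (\ref{cheap}). Let $a$ be one of the remaining points. If $s_0(a)=\sigma$, then $a=p_j$ and $\sigma=\sigma_j$ for some $j$, and $r_\sigma(a)=\frac12\varepsilon^j>\chi_\sigma$. If not, let $\rho$ be the first wall on the path from $\sigma$ to $s_0(a)$.

\medskip\noindent{\bf Case} 1) $\sigma=\sigma_{j-1}$ and $\rho=\rho_j$ for some $j$. Here $a\neq p_j$, so Corollary \ref{closest} gives $r_\sigma(a)\geq(\delta_j+1)\varepsilon^j>\chi_\sigma$.

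\medskip\noindent{\bf Case} 2) In all other situations $\eta_\rho>\chi_\sigma$, and we are done unless $\lambda_\rho(a)=0$. If this happens, then $a\in Q\cap\cone(\sigma)$, so $\sigma=\sigma_0$ by Lemma \ref{types}. As we are not in Case 1, the cell $s_0(a)$ is none of the $\sigma_j$. Hence $r_\sigma(a)\geq\xi(a)=\frac12>\chi_{\sigma_0}$.
\end{proof}

Let $B(s)$ be the set of the monomials that are supported on a face of $\Delta$ or belong to $t_aK[s(a)]$ for some $a\in Q$. It is closed under taking divisors. The filtration that ends the next proof is of the kind used in \cite{OT}.

\begin{proposition}\label{suff}
Let $w\in C(\Delta,s)$ and assume that $J=\ini_w(I_A)$ is monomial. In type I the set of standard monomials of $J$ is $B(s)$. In type II, with $s=s_\tau$, it consists of $B(s)$ and of the monomials in $\mu K[\tau]$, where $\mu$ is a quadratic monomial of multidegree $\hat\tau-\zeta$. In both types $J$ is Cohen-Macaulay.
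\end{proposition}

\begin{proof}
By (\ref{period}), a monomial of $B(s)$ of multidegree $b$ has weight $g_\sigma(b)\leq f(b)$ for some cell $\sigma$. So it is standard. These monomials account for all multidegrees in $M(s)$, which settles the first assertion.

In type II, call a monomial $m$ in the variables outside $\tau$ a \emph{root} if all the monomials in $mK[\tau]$ are standard. Every class modulo $\ZZ\tau$ has a root, given by an optimal $u$ in the definition of $g_\tau$. It has only one, because there is only one standard monomial in each multidegree. By Lemma \ref{shift} the roots are $1$, the variables $t_a$ with $a\in Q$ and $s(a)=\tau$, and one further monomial $m$. Divisors of roots are roots, so $m$ has degree $1$ or $2$.

We claim that $mK[\tau]$ contains a quadratic monomial $\mu\notin B(s)$. If $m$ has degree $2$, both its factors are indexed by $Q$, and we take $\mu=m$. If $m=t_a$ with $a\in Q$, then $s(a)\neq\tau$, and we take $\mu=t_at_v$ with $v\in\tau\setminus s(a)$. If $m=t_a$ with $a\in V$, choose $v\in\tau$ such that the $v$-coordinate of $a$ in the basis $\tau$ is negative. Then $\tau\setminus\{v\}$ is a wall whose hyperplane strictly separates $a$ from $v$. So $\{a,v\}\notin\Delta$, and we take $\mu=t_at_v$.

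Since $\mu$ is standard, its multidegree is not in $M(s)$. By Lemma \ref{shift} it equals $\hat\tau-\zeta$, and $\mu K[\tau]$ accounts for all the remaining multidegrees.

Now $\mu K[\tau]$, when present, is an ideal of $S/J$. Modulo it, $\bigoplus_{a\in Q}t_aK[s(a)]$ is a direct sum of ideals, and the quotient by this sum is $K[\Delta]$. All these modules have depth $n$, so $S/J$ has depth $n$.
\end{proof}

We come to the third step. When $e=c+2$, a $\Delta$-decomposition has exactly one piece of degree $2$, which we write as $(\hat\tau-\zeta,\tau)$. This agrees with the notation of Lemma \ref{shift}.

\begin{proposition}\label{key}
Let $w$ be compatible with $\Delta$, assume that $R_w$ is Cohen-Macaulay, and let $\D$ be a $\Delta$-decomposition. If $e=c+2$, assume also that
\begin{equation}\label{minim}
g_\tau(-\zeta)\leq g_\sigma(-\zeta)\quad\mbox{for every cell }\sigma .
\end{equation}
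Then $f=g_\sigma$ on every piece $(\gamma,\sigma)$ of $\D$.
\end{proposition}

\begin{proof}
We may assume that $w$ is integral. Define $\epsilon:M\to\NN$ by $\epsilon=f-g_\sigma$ on each piece $(\gamma,\sigma)$. We must show that $E(z)=\sum_{b\in M}\epsilon(b)z^{\deg b}$ is zero.

Since $f(b+v)\leq f(b)+w_v$, the function $\epsilon$ is non-increasing on $\gamma+\NN\sigma\cong\NN^n$. By Dickson's lemma there is $k_0$ such that $\epsilon$ does not change when a coordinate that is at least $k_0$ is increased. So each piece $(\gamma,\sigma)$ is a finite disjoint union of sets $b+\NN\nu$, with $\nu\subseteq\sigma$, on which $\epsilon$ is constant. If $\nu=\sigma$ the constant is $0$, by (\ref{far}). Hence
$$E(z)=\frac{q(z)}{(1-z)^{n-1}}$$
for a polynomial $q$. Moreover $q(0)=\epsilon(0)=0$.

The Hilbert series of $R_w$, graded by multidegree and weight, is
$$F(x,y)=\sum_{b\in M}x^by^{f(b)}=\sum_{(b,\nu)}\frac{x^by^{f(b)}}{\prod_{v\in\nu}(1-x^vy^{w_v})}.$$
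We compare it with
$$G(x,y)=\sum_{b\in M}x^by^{f(b)-\epsilon(b)}=\sum_{(\gamma,\sigma)\in\D}\frac{x^\gamma y^{g_\sigma(\gamma)}}{\prod_{v\in\sigma}(1-x^vy^{w_v})}.$$
Put $F^*=(-1)^nF(x^{-1},y^{-1})$ and $G^*=(-1)^nG(x^{-1},y^{-1})$, and expand both by increasing degree in $x$. Explicitly,
$$F^*=\sum_{(b,\nu)}\pm\frac{x^{\hat\nu-b}y^{\ell_\sigma(\hat\nu)-f(b)}}{\prod_{v\in\nu}(1-x^vy^{w_v})},\qquad
G^*=\sum_{(\gamma,\sigma)}\frac{x^{\hat\sigma-\gamma}y^{-g_\sigma(\gamma-\hat\sigma)}}{\prod_{v\in\sigma}(1-x^vy^{w_v})},$$
where in the first sum $\sigma$ is the cell of the piece containing $b$. By (S1) the coefficients of $F^*$ are non-negative. Also $F^*(x,1)=G^*(x,1)$.

If $e=c+1$, it follows that neither series has a term of degree less than $n-1$, and we set $\kappa=0$. If $e=c+2$, each has exactly one such term, namely $x^\zeta y^{-g_\tau(-\zeta)}$ in $G^*$ and $x^\zeta y^{-\theta}$ in $F^*$, for some integer $\theta$. The latter occurs in some summand of $F^*$. Thus $-\zeta=b-m$ and $\theta=f(b)-\ell_\sigma(m)$ for some $b\in M$, some cell $\sigma$ and some $m\in\NN\sigma$. Therefore
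$$\theta\geq g_\sigma(b)-\ell_\sigma(m)=g_\sigma(-\zeta)\geq g_\tau(-\zeta),$$
and we set $\kappa=g_\tau(-\zeta)-\theta\leq0$.

Substitute $z^{\deg b}$ for $x^b$ in $F^*-G^*$ and differentiate with respect to $y$ at $y=1$. The result is $(-1)^{n-1}E(z^{-1})$. So
$$\frac{z^{n-1}q(z^{-1})}{(1-z)^{n-1}}=\kappa z^{n-2}+\mbox{terms of higher degree}.$$
Together with $q(0)=0$ this gives $q(z)=\kappa z$. Then $\kappa$ is the coefficient of $z$ in $E(z)$, so $\kappa\geq0$. We conclude that $\kappa=0$ and $E=0$.
\end{proof}

\begin{theorem}\label{main}
Let $I_A$ be a homogeneous toric ideal with $e\leq c+2$, and let $w\in\QQ^A$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\ini_w(I_A)$ is Cohen-Macaulay.
\item[(2)] $\ini_w(I_A)$ has a Cohen-Macaulay monomial initial ideal.
\item[(3)] $I_A$ is Cohen-Macaulay, and $w\in C(\Delta,s)$ for a regular triangulation $\Delta$ and an admissible map $s$.
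\end{itemize}
If they hold, then in (3) one can take for $\Delta$ any regular triangulation with which $w$ is compatible.
\end{theorem}

\begin{proof}
That (2) implies (1) is clear. Assume (3). By Lemma \ref{interior} there is $w'\in C(\Delta,s)$ general enough for $\ini_{w'}(\ini_w(I_A))$ to be monomial. This ideal equals $\ini_{w+\varepsilon w'}(I_A)$ for small $\varepsilon>0$, and $w+\varepsilon w'\in C(\Delta,s)$. So (2) follows from Proposition \ref{suff}.

Assume (1). Then $I_A$ is Cohen-Macaulay. Let $w$ be compatible with $\Delta$. It suffices to find an admissible map $s$ whose $\Delta$-decomposition satisfies the hypothesis of Proposition \ref{key}, for then $w_a=f(a)=g_{s(a)}(a)$ for all $a\in Q$. If $e=c+1$ there is nothing to check, so let $e=c+2$.

In type I take $s=s_0$. The piece of degree $2$ comes from the shelling, so $\zeta$ is a sum of $n-2$ vertices of $\tau$. By compatibility $\ell_\tau(\zeta)\geq\ell_\sigma(\zeta)$ for every cell $\sigma$. Hence
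$$g_\tau(-\zeta)=\ell_\tau(-\zeta)\leq\ell_\sigma(-\zeta)\leq g_\sigma(-\zeta).$$

In type II choose, among the cells $\tau$ satisfying (\ref{minim}), one closest to the root. By Lemma \ref{shift} we only have to show that $\tau$ is admissible. Suppose that some $p_j$ is a vertex. Then $p_j=v_{\sigma_j}$, and since $-\zeta=p_j-\hat\rho_j$ we have
$$g_{\sigma_{j-1}}(-\zeta)\leq w_{p_j}-\sum_{v\in\rho_j}w_v=\ell_{\sigma_j}(-\zeta).$$
For every $i$, compatibility shows that $\ell_{\sigma_i}-\ell_{\sigma_{i-1}}$ is a non-negative multiple of $\lambda_{\rho_i}$. It is therefore non-negative at $-\zeta$, by Corollary \ref{closest}. Thus $\ell_{\sigma_j}(-\zeta)\leq\ell_\tau(-\zeta)\leq g_\tau(-\zeta)$. So $\sigma_{j-1}$ also satisfies (\ref{minim}), contradicting the choice of $\tau$.
\end{proof}

\begin{corollary}\label{count}
Let $I_A$ be Cohen-Macaulay with $e\leq c+2$, and let $\Delta$ be a regular triangulation.
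\begin{itemize}
\item[(1)] $I_A$ has a Cohen-Macaulay monomial initial ideal whose radical defines $K[\Delta]$.
\item[(2)] In type I this ideal is unique, and its closed Gr\"obner cone is $C(\Delta,s_0)$.
\item[(3)] If $e=c+1$, the Cohen-Macaulay monomial initial ideals of $I_A$ correspond bijectively to the regular triangulations of $A$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma \ref{interior} and Proposition \ref{suff}. If $\ini_w(I_A)$ is an ideal as in (1), then $w$ induces $\Delta$. In type I, Theorem \ref{main} gives $w\in C(\Delta,s_0)$, and Proposition \ref{suff} shows that all general points of this cone give the same ideal. This proves (2). If $e=c+1$, all regular triangulations are of type I.
\end{proof}

In type I, part (1) is a special case of \cite{OT}. The next example shows that admissible maps other than $s_0$ are needed.

\begin{example}
Let $A$ consist of the lattice points of the triangle with vertices $(0,0)$, $(3,0)$, $(0,2)$, placed at height $1$. Here $c=4$ and $e=6$. Give weight $3$ to $(0,0),(1,0),(1,1)$, weight $4$ to $(2,0)$, and weight $0$ to the other points. This vector $w$ induces the triangulation $\Delta$ of type II with cells
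$$\sigma_0=\{(3,0),(0,1),(0,2)\},\qquad\sigma_1=\{(3,0),(0,1),(0,0)\},$$
and $p_1=(2,0)$. For both cells the classes are given by the first coordinate modulo $3$. We have $r_{\sigma_0}(a)=w_a$, while $r_{\sigma_1}$ takes the values $1,3,4$ at $(1,0),(2,0),(1,1)$. So $w$ lies in $C(\Delta,s_{\sigma_1})$, and $R_w$ is Cohen-Macaulay. But $w\notin C(\Delta,s_0)$, because $3>1+1$.
\end{example}

\section{Scrolls and multi-Rees algebras of lex-segment ideals}\label{secrees}

Let $d_1,\dots,d_m$ be positive integers. The rational normal scroll of type $(d_1,\dots,d_m)$ is given by
$$A=\{({\bf e}_i,j):1\leq i\leq m,\ 0\leq j\leq d_i\}\subset\ZZ^{m+1},$$
and has $e=\sum d_i=c+1$. We write $t_{ij}$ for the variables and $w_{ij}$ for the weights.

A \emph{staircase} $\Gamma$ is a sequence of lattice points from $0$ to ${\bf d}=(d_1,\dots,d_m)$ in which each step is a positive multiple of a unit vector. A step from $\bf p$ to ${\bf p}'$ defines the simplex with vertices $({\bf e}_i,p_i)$ and $({\bf e}_i,p'_i)$, $i=1,\dots,m$. By \cite[Proposition 5.1]{BN} this gives a bijection between staircases and triangulations of $A$, all of which are regular. Their number is
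\begin{equation}\label{number}
\sum_{1\leq k_i\leq d_i}\frac{(k_1+\dots+k_m)!}{k_1!\cdots k_m!}\prod_{i=1}^m\binom{d_i-1}{k_i-1}.
\end{equation}
Let $C(\Gamma)$ be the cone defined by the following inequalities.
\begin{itemize}
\item[(a)] For each $i$ and each pair $l<l'$ of consecutive values of the $i$-th coordinate on $\Gamma$:
$$\begin{array}{ll}
w_{ip}+w_{iq}\geq w_{il}+w_{i,p+q-l}&\mbox{ if }2l\leq p+q\leq l+l',\\
w_{ip}+w_{iq}\geq w_{il'}+w_{i,p+q-l'}&\mbox{ if }l+l'\leq p+q\leq2l'.
\end{array}$$
\item[(b)] For $i<j$: $w_{ip}+w_{jq}\geq w_{ip'}+w_{jq'}$. Here $(p',q')$ is the point with $p'+q'=p+q$ on the broken line obtained by projecting $\Gamma$ to the coordinates $i,j$.
\end{itemize}

\begin{corollary}\label{scroll}
The number of Cohen-Macaulay monomial initial ideals of the scroll is (\ref{number}). The ideal $\ini_w(I_A)$ is Cohen-Macaulay if and only if $w\in C(\Gamma)$ for some staircase $\Gamma$.
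\end{corollary}

\begin{proof}
The ideal attached to $\Gamma$ by Corollary \ref{count} is Cohen-Macaulay of minimal multiplicity, hence generated by quadrics. So its closed Gr\"obner cone is obtained by comparing each quadratic monomial with the standard monomial of the same multidegree. The standard monomials are those in $B(s_0)$, and the comparison gives (a) and (b). Now apply Theorem \ref{main}.
\end{proof}

For $m=1$ one recovers the $2^{d_1-1}$ cones of \cite{CDR}. The proof of the next theorem adapts their Lemma 3.8.

\begin{theorem}
For $i=1,\dots,m$ let $L_i=(x^{d_i-j}y^{w_{ij}}:0\leq j\leq d_i)$ be a lex-segment ideal of $K[x,y]$, where $0=w_{i0}<w_{i1}<\dots<w_{id_i}$. The multi-Rees algebra ${\mathcal R}=K[x,y][L_1T_1,\dots,L_mT_m]$ is Cohen-Macaulay if and only if $w\in C(\Gamma)$ for some staircase $\Gamma$.
\end{theorem}

\begin{proof}
For ${\bf k}\in\NN^m$ and $j\leq{\bf k}\cdot{\bf d}$, the least $q$ with $x^{{\bf k}\cdot{\bf d}-j}y^qT^{\bf k}\in\mathcal R$ is $f({\bf k},j)$ if $j\geq0$, and is $0$ if $j<0$. These monomials form a basis of ${\mathcal R}/y{\mathcal R}$. Sending $t_{ij}$ to $x^{d_i-j}y^{w_{ij}}T_i$ and comparing bases, we get
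$${\mathcal R}/y{\mathcal R}\cong S[x]/\big(\ini_w(I_A)+(xt_{ij}:j\geq1)\big).$$
This ring is standard graded, and multiplication by $x$ gives an exact sequence
$$0\to K[x,t_{10},\dots,t_{m0}](-1)\to{\mathcal R}/y{\mathcal R}\to R_w\to0$$
of modules of dimension $m+1$. If $R_w$ is Cohen-Macaulay, then so is $\mathcal R$.

Conversely, let $\mathcal R$ be Cohen-Macaulay. The $h$-polynomial of ${\mathcal R}/y{\mathcal R}$ is $1+(c+1)z$, so this ring has regularity $1$, and the sequence gives $\reg R_w\leq1$. Then $\ini_w(I_A)$ and $I_A$ both have $2$-linear resolutions, and they have the same Hilbert series. So their Betti numbers agree, and $R_w$ is Cohen-Macaulay. We conclude by Corollary \ref{scroll}.
\end{proof}

\section{Toric surfaces of degree at least $c+3$}\label{secsharp}

For a lattice polygon $P$ let $I_P$ be the toric ideal of $A=(P\cap\ZZ^2)\times\{1\}$. By Pick's formula, $e-c-1$ is the number of interior lattice points of $P$. Let $\Pi$ be the pentagon with vertices
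$$v_1=(-1,-1),\quad a_1=(0,-1),\quad v_3=(2,0),\quad a_2=(1,1),\quad v_2=(0,1).$$
Its other lattice points are the interior points $o_1=(0,0)$ and $o_2=(1,0)$. So $I_\Pi$ has $c=4$ and $e=7$, and the case $P=\Pi$ of the next theorem shows that the bound in Theorem \ref{main} is optimal.

\begin{theorem}\label{bad}
Let $P$ be a lattice polygon containing $\Pi$. There is a weight $w$ such that $\ini_w(I_P)$ is Cohen-Macaulay, while each of its monomial initial ideals has an embedded prime.
\end{theorem}

\begin{proof}
Give weight $0$ to the $v_i$, weight $2$ to the $a_i$ and weight $3$ to the $o_i$. On $\Pi$ this induces the triangulation with cells $\tau=\{v_1,v_2,v_3\}$, $\{v_1,v_3,a_1\}$ and $\{v_2,v_3,a_2\}$, of normalized areas $5,1,1$. Order the other lattice points of $P$ so that each lies outside the convex hull of $\Pi$ and of its predecessors. Give them rapidly increasing weights, all larger than $4$. The resulting $w$ induces the triangulation $\Delta$ obtained by placing these points one after the other. Every lattice point except $o_1,o_2$ is a vertex, so every cell except $\tau$ is unimodular.

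The map $(i,j,k)\mapsto2i-j+k$ identifies $\ZZ^3/\ZZ\tau$ with $\ZZ/5\ZZ$. It sends $o_1,a_1,a_2,o_2$ to $1,2,2,3$. We have $\ell_\tau=0$, and a product of two or more variables outside $\tau$ has weight at least $4$. So $g_\tau$ takes the values $3,2,3,4$ on the classes $1,2,3,4$. The box points in these classes are
$$o_1,\qquad a_1+v_2=a_2+v_1,\qquad o_2,\qquad a_1+a_2,$$
and these expressions have weights $3,2,3,4$. Hence $M$ is the disjoint union of $M_\Delta$ and of four sets $\gamma+\NN\tau$ on which $f=g_\tau>0$.

Let $\phi=\max_\sigma\ell_\sigma$. Then $f=\phi$ on $M_\Delta$, and $f>\phi$ on the four other sets. As $\phi$ is subadditive, the components of $R_w$ on which $f>\phi$ span an ideal $N$, and $R_w/N=K[\Delta]$. The ideal $N$ is a free $K[\tau]$-module of rank $4$. Both $N$ and $K[\Delta]$ have depth $3$, so $R_w$ is Cohen-Macaulay.

Let $J$ be a monomial initial ideal of $\ini_w(I_P)$. It comes from a small perturbation of $w$, so its minimal primes are the ideals $(t_a:a\notin\sigma)$, where $\sigma$ is a cell of $\Delta$. Write $t_\sigma=\prod_{v\in\sigma}t_v$. The monomial $\mu=t_{a_1}t_{a_2}$ is the only one of least weight in its multidegree, so $\mu\notin J$. The binomial $t_{a_1}t_{v_2}-t_{a_2}t_{v_1}$ belongs to $\ini_w(I_P)$, so one of its terms is in $J$. In either case $\mu t_\tau\in J$. If $\sigma\neq\tau$ and $k\gg0$, then $\mu t_\sigma^k$ defines an element of $N$ whose multidegree is in $M_\Delta$. So it vanishes in $R_w$ and belongs to $J$. Thus $J:\mu$ is a proper ideal contained in no minimal prime of $J$, and $J$ has an embedded prime.
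\end{proof}

Recall that $P$ is \emph{smooth} if the primitive edge vectors at each vertex form a basis of $\ZZ^2$.

\begin{theorem}
Let $P$ be a smooth lattice polygon. The following conditions are equivalent:
\begin{itemize}
\item[(1)] Every Cohen-Macaulay initial ideal of $I_P$ has a Cohen-Macaulay monomial initial ideal.
\item[(2)] $e\leq c+2$, that is, $P$ has at most one interior lattice point.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, (2) implies (1). Suppose that $P$ has at least two interior lattice points. By Theorem \ref{bad} it suffices to find a lattice-equivalent copy of $\Pi$ in $P$.

The sum of a vertex and its two primitive edge vectors is an interior point, which we call a corner point. Indeed, in the coordinates given by that vertex, an interior lattice point is $(i,j)$ with $i,j\geq1$, and
$$(1,1)=\frac{(i,j)+(j-1)(1,0)+(i-1)(0,1)}{i+j-1}.$$
If all corner points coincided, that point would be at lattice distance $1$ from every edge, and it would be the only interior lattice point. So some edge has two distinct corner points. Choose coordinates in which this edge is $[0,q]\times\{0\}$ and the other edge at the origin lies on the positive vertical axis. The section of $P$ at height $1$ is then $[0,l]$ for an integer $l\geq3$. If $(1,2)$ and $(2,2)$ lie in $P$, then $P\supseteq\Pi+(1,1)$ and we are done.

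By smoothness, the boundary lattice point that follows $(0,0)$ and $(0,1)$ is either $(0,2)$ or $(1,k)$ with $k\geq2$. If $k\geq3$, then $P$ contains $(1,2)$, $(1,3)$ and the midpoint $(2,2)$ of $(1,3)$ and $(3,1)$, and we are done. The same argument applies at the other end of the edge. So we may assume that on both sides the next boundary lattice point has height $2$.

The section at height $2$ is then a lattice segment starting at $0$ or at $1$. It is not a single point, since that would be a vertex whose primitive edge vectors have determinant $\pm l$. The only case left is the segment $[0,1]$. Here the consecutive primitive boundary vectors $(l-q,1)$ and $(1-l,1)$ have determinant $0$ or $\pm1$, so $q\geq2l-2\geq4$. Thus $P$ contains $(1,0)$, $(2,0)$, $(3,1)$, $(1,2)$ and $(0,2)$. These are the images of the vertices of $\Pi$ under $(i,j)\mapsto(i-j+1,j+1)$.
\end{proof}

For instance, the $d$-th Veronese embedding of $\PP^2$ satisfies (1) if and only if $d\leq3$. The embedding of $\PP^1\times\PP^1$ of bidegree $(d,d')$ satisfies (1) if and only if $(d-1)(d'-1)\leq1$.

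\begin{thebibliography}{CDR}

\bibitem[BN]{BN} V. Batyrev, B. Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. 7 (2007), 195--207.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CDR]{CDR} A. Conca, E. De Negri, M. E. Rossi, \emph{Contracted ideals and the Gr\"obner fan of the rational normal curve}, Algebra Number Theory 1 (2007), 239--268. Numbering as in arXiv:0705.3767.

\bibitem[DHS]{DHS} P. Dueck, S. Ho\c sten, B. Sturmfels, \emph{Normal toric ideals of low codimension}, J. Pure Appl. Algebra 213 (2009), 1636--1641.

\bibitem[G]{G} R. E. Gomory, \emph{On the relation between integer and noninteger solutions to linear programs}, Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 260--265.

\bibitem[HT]{HT} S. Ho\c sten, R. R. Thomas, \emph{Gomory integer programs}, Math. Program. 96 (2003), 271--292.

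\bibitem[OT]{OT} E. O'Shea, R. R. Thomas, \emph{Toric initial ideals of $\Delta$-normal configurations: Cohen-Macaulayness and degree bounds}, J. Algebraic Combin. 21 (2005), 247--268.

\bibitem[P]{P} S. Petrovi\'c, \emph{On the universal Gr\"obner bases of varieties of minimal degree}, Math. Res. Lett. 15 (2008), 1211--1221.

\bibitem[Sta]{Sta} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\bibitem[St]{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
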